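# Lattice Hardness of Multiple Access Demodulation with Random Signatures

Claude

*Autonomous unpublished manuscript*

*Abstract*—Demodulation of $K$ users with independent Gaussian signatures in $N$ dimensions is considered. Iterative demodulators for this channel fail above a finite load $\alpha=K/N$, however weak the noise. It is shown, under the learning with errors (LWE) assumption, that every polynomial-time demodulator has such a limit once the constellation size reaches a power of $\log K$, and that the limit is exactly $\alpha=1$. At any fixed $\alpha>1$ and any polynomial signal-to-noise ratio the symbol error rate tends to one, although the optimal demodulator can be error free. For Gaussian-shaped constellations and $\alpha\ge1$, the linear MMSE filter is optimal among efficient demodulators whenever its error exceeds a power of $\log K$. This includes square MIMO channels. For binary signaling at polylogarithmic loads, no efficient encoder and decoder can carry more than $(\frac12+o(1))\log_2K$ bits per dimension, which can be an arbitrarily small fraction of the Shannon capacity.

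*Index Terms*—random signaling, optimal joint detection, average-case complexity, learning with errors

## I. INTRODUCTION

THE design of multiuser receivers has been guided by Verdú's theorem that optimal joint detection is NP-hard [24]. That theorem concerns the worst signatures and the worst received vector. It says nothing about the random signatures and Gaussian noise of the usual CDMA and MIMO models, nor about a receiver that only needs a small error rate.

For these random models the optimal performance was computed by Tanaka [21], and the formula was later proved [2], [15]. Schlegel and Truhachev [18] showed that iterative cancellation on a lifted graph obeys the same fixed point equation. They also found that it is interference limited: binary users cannot be separated above a load of about 2.07, even without noise. They removed this limit by spatial coupling, see also [7], [20]. Coupling changes the transmitted signals, however, and it remained open whether a better receiver would have been enough.

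The available lower bounds concern restricted algorithms, such as sphere decoding [12] and first-order methods [5]. There are also reasons for caution. Lattice reduction succeeds at every load if the noise is exponentially small [8], and binary symbols at load one were recently shown to be recoverable in polynomial time down to the maximum-likelihood threshold [13].

Lower bounds for all efficient algorithms can be based on the LWE problem [16], which is tied to worst-case lattice problems. This has been done for Gaussian mixtures [4], [10] and for perceptrons [23]. The closest result is that of Gupte, Vafa and Vaikuntanathan [11] on sparse regression. It needs either an ill-conditioned design or, for isotropic Gaussian designs, parameters at which the signal is not identifiable. A connection between MIMO decoding and lattice problems was proposed in [6] and contested in [17].

In this paper we prove hardness for independent Gaussian signatures, at parameters where the optimal demodulator makes no errors. The main step shows that an efficient receiver cannot tell a dense constellation from analog Gaussian symbols. This gives a sharp limit on the load and the optimality of linear filtering. A second argument covers binary symbols and arbitrary codes at logarithmic loads. To our knowledge, these are the first such results under a standard cryptographic assumption. We do not settle the case of binary symbols at constant load.

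## II. SYSTEM MODEL

The receiver knows the signatures $\mathbf a_k$ and observes

$$\mathbf y=\sum_{k=1}^Kd_k\mathbf a_k+\sigma\mathbf n=\mathbf A\mathbf d+\sigma\mathbf n. \tag{1}$$

The $N\times K$ matrix $\mathbf A$ has independent $\mathcal N(0,1/N)$ entries, and $\mathbf n$ is standard Gaussian. Signatures of exactly unit energy, as in [18], are treated in Appendix D. The load is $\alpha=K/N$. The symbols are independent integers from one of three constellations:

- *binary*, uniform on $\{-1,1\}$;
- *$M$-PAM*, uniform on $\{1,\dots,M\}$;
- *shaped*, with the law $D_\tau(j)\propto e^{-j^2/2\tau^2}$ on $\mathbb Z$.

All parameters may depend on $K$, and limits are for $K\to\infty$. Throughout, $K^{-\kappa}\le\sigma\le K^\kappa$ for an arbitrary fixed $\kappa\ge1$. An algorithm is *efficient* if it is a randomized circuit of size polynomial in $K$. Real numbers are handled to polynomially many bits, and we ignore the negligible effect of this rounding. Distances between laws are in total variation, and $O_P,o_P$ denote orders in probability.

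With unlimited computation, overload is no obstacle.

*Lemma 1:* Let $\alpha\ge1$, and let the constellation be a set of integers of diameter at most $M\le K$. If

$$1/\sigma\ge400^\alpha M^{\alpha-1}\sqrt{\ln K},$$

then the minimum distance demodulator recovers all $K$ symbols with probability tending to one.

*Proof:* See Appendix D.

The lemma also applies to shaped symbols, which lie in $[-\tau\ln K,\tau\ln K]$ with probability tending to one.

We now state the computational assumption. Let $q$ be prime. An *LWE sample* with secret $\mathbf s_0\in\mathbb Z_q^\ell$ is a pair $(\mathbf c,b)$, where $\mathbf c$ is uniform in $\mathbb Z_q^\ell$ and

$$b=\frac{\langle\mathbf c,\mathbf s_0\rangle+\varepsilon}{q}\bmod1,\qquad\varepsilon\sim\mathcal N(0,\ell).$$

In a *uniform sample*, $b$ is uniform on $[0,1)$ and independent of $\mathbf c$. Fix a sequence $\ell=\ell(K)\ge\ln K$.

*Assumption LWE($\ell$):* For every constant $C$, all large $K$, and every prime $q\in[K,K^C]$, no circuit of size $K^C$ distinguishes LWE samples with a common uniform secret from uniform samples with advantage $K^{-C}$.

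For $\ell=\lceil K^\epsilon\rceil$ this is the usual polynomial hardness of LWE. It holds unless quantum circuits of polynomial size can approximate the length of the shortest vector of every lattice within a polynomial factor [14], [16]. For $\ell=\lceil\ln^3K\rceil$ it is the standard subexponential form of the assumption. It then excludes time $2^{O(\ell^{1/3})}$, while the known attacks take time $2^{\tilde\Omega(\ell^{2/3})}$. We write

$$\Lambda=\ell\ln K,$$

so that $\Lambda$ is about $\ln^4K$ in the second case.

## III. SAMPLE LIFTING

We first turn LWE samples into Gaussian data with a hidden integer relation. The steps come from [1], [4], [10]. We give them in full because we need the exact joint law.

The secret can be made short. Collect $\ell$ samples, and let their vectors be the rows of $\mathbf C$, which is invertible modulo $q$ with probability $1-o(1)$. Rounding $q$ times their labels gives $\bar{\mathbf b}=\mathbf C\mathbf s_0+\mathbf s\bmod q$, where $\mathbf s\in\mathbb Z^\ell$ consists of the rounded errors. With probability $1-o(1)$ we have $\|\mathbf s\|\le2\ell$. Replace every further sample by

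$$\mathbf c'=-\mathbf C^{-T}\mathbf c,\qquad b'=b+\langle\mathbf c',\bar{\mathbf b}\rangle/q. \tag{2}$$

This is an LWE sample with secret $\mathbf s$, and uniform samples remain uniform.

Let $\varphi_r$ be the $\mathcal N(0,r^2)$ density. For $r\ge\ln K$, Poisson summation gives, uniformly in $t$,

$$\sum_{j\in\mathbb Z}\varphi_r(t+j)=1+O(K^{-\omega(1)}). \tag{3}$$

The *lift* of $t$ with width $r$ is the random point of $t+\mathbb Z$ chosen with probabilities proportional to $\varphi_r$. By (3), the lift of a uniform point of $[0,1)$ is within $K^{-\omega(1)}$ of $\mathcal N(0,r^2)$. Poisson summation also shows that the first four moments of the lift of any fixed $t$ are those of $\mathcal N(0,r^2)$, up to errors $K^{-\omega(1)}$.

Let $K'\le K$, $\tau\le K^{1/3}$ and $\tau/\Lambda\to\infty$. For $\|\mathbf s\|\le2\ell$ put

$$\gamma=\|\mathbf s\|\ln K\le2\Lambda,\qquad\beta=K^{-\kappa-1},\qquad\tau_1^2=\tau^2-\gamma^2-\beta^2.$$

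Let $\mathbf G\in\mathbb R^{K'\times\ell}$ and $\mathbf z,\mathbf e\in\mathbb R^{K'}$ have independent centered Gaussian entries with standard deviations $\ln K$, $\tau_1$ and $\beta$, respectively. Set

$$\mathbf x=\mathbf z+\mathbf G\mathbf s+\mathbf e. \tag{4}$$

We call this the *continuous model*. In it, $\mathbf x\sim\mathcal N(0,\tau^2\mathbf I)$. In the *discrete model*, $\mathbf x$ has independent $D_\tau$ entries, and $(\mathbf G,\mathbf z,\mathbf e)$ has the same conditional law given $\mathbf x$ as in the continuous model.

*Lemma 2:* Let $q\in[K^{\kappa+4},2K^{\kappa+4}]$. An efficient algorithm, given $\|\mathbf s\|$ and $K'$ samples, outputs a pair $(\mathbf G,\mathbf z)$ with the following property. Its law is within $o(1)$ of the discrete model for LWE samples with secret $\mathbf s$, and within $o(1)$ of the continuous model for uniform samples. This holds uniformly over integer vectors with $\|\mathbf s\|\le2\ell$.

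*Proof:* Each sample $(\mathbf c,b)$ gives one row $(\mathbf g,z)$. Draw $\mathbf u$ uniformly from $[0,1)^\ell$, and let $\mathbf g$ be the coordinatewise lift of $(\mathbf c+\mathbf u)/q$ with width $\ln K$. Add $\mathcal N(0,\beta^2)$ noise to $b$, and let $z$ be the lift of the negative of the result, with width $\tau_1$. For uniform samples the claim follows from (3).

For LWE samples, $x=z+\langle\mathbf g,\mathbf s\rangle+e$ is an integer, where $e$ is the added noise plus $(\varepsilon-\langle\mathbf u,\mathbf s\rangle)/q$. This last term has mean absolute value at most $3K/q\le3\beta/K^2$. Hence, at a cost of $O(K^{-2})$ per row, we may take $e$ to be $\mathcal N(0,\beta^2)$ and independent of $\mathbf g$. By (3), up to a factor $1+O(K^{-\omega(1)})$, the triple $(\mathbf g,e,x)$ then has density

$$\varphi_\beta(e)\,\varphi_{\tau_1}\big(x-\langle\mathbf g,\mathbf s\rangle-e\big)\prod_i\varphi_{\ln K}(g_i)$$

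on $\mathbb R^{\ell+1}\times\mathbb Z$. This is the density of the continuous model restricted to integer $x$. After normalization it is the discrete model. ∎

## IV. CHANNEL SIMULATION

We want to produce the output of (1) for the input $\mathbf x$ of (4), without knowing $\mathbf s$. Let $V$ be the column space of $\mathbf G$. Apart from the tiny term $\mathbf e$, the component of $\mathbf x$ orthogonal to $V$ is known, since it equals that of $\mathbf z$. It therefore suffices to hide $V$ among the directions that the channel does not resolve. These are its null space and the directions where the signal is below the noise.

The difficulty is that $V$ is far more correlated with $\mathbf x$ than a random subspace is, while the signatures must be independent of $\mathbf x$. We compensate by making the other unresolved directions less correlated with $\mathbf x$. By rotational symmetry, the compensation is exact once three scalars have the right joint law.

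This works if the unresolved directions hold enough signal energy. Let $C_0$ be the absolute constant of Lemma 4 in Appendix D. We call $(K',m,\tau)$ *admissible* if

$$K/2\le K'\le K,\qquad m\le K'/8,\qquad\tau\le K^{1/3},\qquad\frac{m\tau^2}{K\Lambda^2}\to\infty, \tag{5}$$

and, for each large $K$, one of the following holds:

(a) $N\le K'-m$;

(b) $|N-K'|\le m$ and $\sigma\ge C_0\tau m/N$.

Here $m$ is the number of unresolved directions. Note that (5) implies $\tau/\Lambda\to\infty$ and $m/\Lambda^2\to\infty$.

*Theorem 1:* Assume LWE($\ell$), and let $(K',m,\tau)$ be admissible. Let $\mathbf A'$ be the signature matrix of $K'$ users. Let $\mathbf x$ have independent $D_\tau$ entries, and let $\mathbf x'\sim\mathcal N(0,\tau^2\mathbf I)$. Then every efficient test has advantage $o(1)$ in distinguishing

$$(\mathbf A',\ \mathbf A'\mathbf x+\sigma\mathbf n)\qquad\text{from}\qquad(\mathbf A',\ \mathbf A'\mathbf x'+\sigma\mathbf n).$$

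*Proof:* See Appendix A.

## V. INTERFERENCE LIMITATION

By Theorem 1, an efficient receiver gains nothing from the fact that the interfering symbols are discrete. We state the consequences for user 1. The other users are equivalent by symmetry.

For shaped symbols let

$$\mathcal E=\big(\tau^{-2}+\mathbf a_1^T\boldsymbol\Sigma^{-1}\mathbf a_1\big)^{-1},\qquad\boldsymbol\Sigma=\sigma^2\mathbf I+\tau^2\sum_{k\ge2}\mathbf a_k\mathbf a_k^T.$$

Given $\mathbf A$, the linear MMSE filter has mean square error $(1+o(1))\mathcal E$ when $\tau\to\infty$. For $\alpha\ge1$, the large-system formula of Tse and Hanly [22] for this error has the order of

$$\mathcal E_0=\min\{\tau^2,\ \tau^2(1-1/\alpha)+\sigma\tau\}.$$

Let $Q$ be the Gaussian tail function.

*Theorem 2:* Assume LWE($\ell$). Let the symbols be shaped, with $\tau\le K^{1/3}$, $\alpha\ge1$ and $\mathcal E_0/\Lambda^2\to\infty$. Then $\mathcal E\to\infty$ in probability, and every efficient estimate $\hat d_1$ satisfies, for each fixed $t>0$,

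$$\Pr\big(|\hat d_1-d_1|\le t\sqrt{\mathcal E}\big)\le1-2Q(t)+o(1). \tag{6}$$

In particular, $\Pr(\hat d_1\ne d_1)\to1$ and

$$\liminf\ \mathrm E\big[(\hat d_1-d_1)^2/\mathcal E\big]\ge1.$$

The linear MMSE filter attains the last bound.

*Theorem 3:* Assume LWE($\ell$). Let the symbols be $M$-PAM, with $\Lambda^2\le M\le K^{1/3}$. Suppose that either

1. $\alpha\ge1+\epsilon$ for a fixed $\epsilon>0$, or
2. $\alpha\ge1$ and $\sigma\ge\Lambda^2M^{-1/3}$.

Then every efficient demodulator has $\Pr(\hat d_1\ne d_1)\to1$.

*Proof of Theorems 2 and 3:* See Appendix B.

At a fixed load $\alpha<1$, the decorrelator recovers all symbols once $\sigma\sqrt{\ln K}$ is below a constant. The load limit in Theorem 3 is therefore sharp.

Table I collects the results. For example, take $\ell=\lceil\ln^3K\rceil$, $M=\lceil\Lambda^2\rceil$ and any fixed $\alpha>1$. The optimal demodulator is then error free at a signal-to-noise ratio that is a power of $\ln K$. Every efficient demodulator gets almost all symbols wrong, even at a ratio of $K^{100}$.

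TABLE I
NOISE LEVELS $\sigma$ THAT PERMIT A VANISHING SYMBOL ERROR RATE, UP TO POWERS OF $\Lambda$. FOR SHAPED SYMBOLS, $M=\tau$.

| Demodulator | $\alpha<1$ | $\alpha=1$ | $\alpha>1$ |
|---|---|---|---|
| Optimal (sufficient level) | $1$ | $1$ | $M^{1-\alpha}$ |
| Efficient, shaped | $1$ | $1/M$ | none |
| Efficient, $M$-PAM | $1$ | at most $M^{-1/3}$ | none |

The entry $1/M$ is necessary by Theorem 2. It is sufficient because $\mathrm E[\mathcal E]=O(\sigma\tau+\tau^2/K)$ at $\alpha=1$, as shown in Appendix D.

## VI. DISCUSSION

For dense constellations, the interference limitation belongs to the signature ensemble. No refinement of message passing, relaxation, tree search or lattice reduction can remove it in polynomial time, unless it also breaks LWE. The reduction uses the demodulator as a black box, so the same holds for quantum demodulators under the quantum form of the assumption.

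Apart from a polynomial bound on its norm, the proof of Theorem 1 uses only two properties of $\mathbf A'$. It is invariant under right multiplication by orthogonal matrices, and it has $m$ weak directions. The theorem thus also holds for uniformly random tight frames in case (a). A remedy has to break this invariance. The banded matrices of spatial coupling do so, and for fixed constellations they support arbitrary loads [7], [18], [20].

Square channels show that the constellation size matters. Binary symbols can be recovered efficiently at the optimal threshold [13]. For shaped symbols, up to powers of $\Lambda$, the optimal demodulator needs a signal-to-noise ratio $\tau^2/\sigma^2$ of order $\tau^2$, and efficient demodulators need order $\tau^4$.

Some lower bound on $\sigma$ is unavoidable because of [8]. We do not know whether the lower bound on the constellation size is needed. In particular, our results do not show that the binary limit found in [18] holds for all efficient receivers.

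## VII. BINARY SIGNALING

For binary symbols we obtain a weaker limit on the load, but one that covers all codes. We replace $\mathbf A$ by an indistinguishable matrix whose columns lie close to a fine lattice. Such a channel has few distinguishable outputs. This is the lossy matrix method of [9], see also [3]. The additional step is to count the integer parts, which are visible here because (1) has no modular reduction.

A message of $B$ uniform bits is sent over $L\le K^\kappa$ uses of (1). The matrices $\mathbf A_1,\dots,\mathbf A_L$ are either all equal or independent. An efficient encoder, which may see the matrices, produces integer vectors $\mathbf d_1,\dots,\mathbf d_L$ of norm at most $K^\kappa$. An efficient decoder sees the matrices and the channel outputs. Let $h_2$ be the binary entropy function.

*Theorem 4:* Assume LWE($\ell$), $N\le K$ and $\Lambda=o(N)$. Let $1\le\rho\le K^\kappa$ and $0\le p<1/2$, and suppose that

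$$B\,(1-h_2(p))\ge NL\log_2(8\rho\ln K). \tag{7}$$

Then the probability that $\|\mathbf A_i\mathbf d_i\|\le\rho$ for all $i$ and that the decoder makes at most $pB$ bit errors tends to zero.

*Proof:* See Appendix C.

For uncoded binary users take $L=1$, $B=K$ and $\rho=2\sqrt K$. At load $\alpha\sim a\log_2K$ with $a>1/2$, every efficient demodulator has asymptotic bit error rate at least $p$ whenever $a(1-h_2(p))>1/2$. This holds at all polynomial signal-to-noise ratios. By Lemma 1, the optimal demodulator is error free at one such ratio.

For coded binary users take $p=0$ and $\rho=3\sqrt{\alpha K}$. At polylogarithmic loads, efficient schemes carry at most $(\frac12+o(1))\log_2K$ bits per dimension, even if the users cooperate and know the signatures. In the example above the Shannon capacity is $(1-o(1))\,a\log_2K$ bits per dimension, and $a$ is arbitrary. Under LWE, the capacity of this channel cannot be approached in polynomial time.

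## APPENDIX A
## PROOF OF THEOREM 1

Let $P_{\mathcal S}$ denote orthogonal projection onto $\mathcal S$. A *partial observation* of $\mathbf v\in\mathbb R^{K'}$ is a pair $(\mathcal S,\mathbf w)$, where $\mathcal S$ is a uniformly random $m$-dimensional subspace and

$$\mathbf w=\mathbf v+\tau P_{\mathcal S}\boldsymbol\xi$$

with $\boldsymbol\xi$ standard Gaussian. We first produce a partial observation from the data of Lemma 2, and then turn it into a channel output.

*Lemma 3:* Assume (5). Let a vector $\mathbf v$, an $\ell$-dimensional subspace $V$ and a number $\hat\rho>0$ be random. Suppose that, given $\mathbf v$, the law of $(V,\hat\rho)$ is invariant under the orthogonal maps that fix $\mathbf v$. Suppose also that

$$\begin{aligned}\|\mathbf v\|^2&=K'\tau^2+O_P(\tau^2\sqrt K),\\ \hat\rho^2-\|\mathbf v\|^2&=o_P(\tau^2\sqrt m),\\ \|P_V\mathbf v\|^2&=o_P(m\tau^2).\end{aligned} \tag{8}$$

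Then an efficient algorithm maps $(V,P_{V^\perp}\mathbf v,\hat\rho)$ to a pair which, jointly with $\mathbf v$, is within $o(1)$ of a partial observation of $\mathbf v$.

*Proof:* Consider any pair with $\dim\mathcal S=m$ and $\mathbf w-\mathbf v\in\mathcal S$. Let $\boldsymbol\theta$ be the unit vector along $P_{\mathcal S}\mathbf w$, and let $\mathcal B=\mathcal S\cap\boldsymbol\theta^\perp$. Define the invariants

$$I=(I_1,I_2,I_3)=\big(\|P_{\mathcal S^\perp}\mathbf v\|,\ \langle\boldsymbol\theta,\mathbf v\rangle,\ \|P_{\mathcal S}\mathbf w\|\big).$$

Then $\mathbf w=P_{\mathcal S^\perp}\mathbf v+I_3\boldsymbol\theta$, and

$$U:=\|P_{\mathcal B}\mathbf v\|^2=\|\mathbf v\|^2-I_1^2-I_2^2.$$

Two pairs with the same $I$ are related by an orthogonal map that fixes $\mathbf v$. To obtain it, send $\mathcal S^\perp$, $\boldsymbol\theta$, $\mathcal B$, and the components of $\mathbf v$ in them, to their counterparts. Hence the law of a pair that is invariant under such maps is determined by the law of $I$. Let $p_\rho$ be the law of $I$ for a partial observation of a vector of norm $\rho$.

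*The algorithm.* Put $\mathbf h=P_{V^\perp}\mathbf v$. Draw $I$ from $p_{\hat\rho}$, by simulating a partial observation of any vector of norm $\hat\rho$. Abort if $I_1^2+I_2^2>\|\mathbf h\|^2$. Otherwise choose an orthogonal decomposition $\mathbb R^{K'}=\mathcal R\oplus\mathbb R\boldsymbol\theta\oplus\mathcal B$ with

$$\dim\mathcal B=m-1,\qquad V\subset\mathcal B,\qquad\|P_{\mathcal R}\mathbf h\|=I_1,\qquad\langle\boldsymbol\theta,\mathbf h\rangle=I_2.$$

One exists because $m-1>\ell$. Make the choice uniform by applying a uniformly random orthogonal map of $V^\perp$ that fixes $\mathbf h$. Output

$$\mathcal S=\mathcal R^\perp,\qquad\mathbf w=P_{\mathcal R}\mathbf h+I_3\boldsymbol\theta.$$

Since $\mathbf v-\mathbf h\in V\subset\mathcal B$, the output satisfies $\mathbf w-\mathbf v\in\mathcal S$ and has invariants $I$. The algorithm commutes with orthogonal maps, so its output law given $\mathbf v$ is invariant under those that fix $\mathbf v$. It remains to control the use of $\hat\rho$ in place of $\|\mathbf v\|$, and the probability of aborting.

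*The law $p_\rho$.* Take a partial observation of $\mathbf X\sim\mathcal N(0,\tau^2\mathbf I)$. Given $(\mathcal S,\mathbf w)$, the vector $P_{\mathcal S}\mathbf X$ is Gaussian with mean $P_{\mathcal S}\mathbf w/2$ and covariance $\tau^2P_{\mathcal S}/2$. Thus $U\sim\frac{\tau^2}{2}\chi^2_{m-1}$ is independent of $I$. Also $I_1^2\sim\tau^2\chi^2_{K'-m}$ is independent of $I_2$.

Let $f$, $g$ and $F$ be the densities of $U$, $I_1^2+I_2^2$ and $\|\mathbf X\|^2$. Conditioning on $\|\mathbf X\|=\rho$ shows that $p_\rho$ has density

$$f(\rho^2-I_1^2-I_2^2)\,/\,F(\rho^2) \tag{26}$$

with respect to the unconditional law of $I$.

The local limit theorem for $\chi^2$ variables gives $\sup g=O(1/(\tau^2\sqrt K))$. If $|\rho^2-K'\tau^2|\le C_1\tau^2\sqrt K$, it also gives $\sup g/F(\rho^2)\le C_2$, where $C_2$ depends only on $C_1$. This has two consequences.

First, under $p_\rho$ the variable $U$ has density $f(u)g(\rho^2-u)/F(\rho^2)\le C_2f(u)$. Therefore $U\ge m\tau^2/4$ with probability $1-o(1)$.

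Second, use the inequality $\|f_1/Z_1-f_2/Z_2\|_1\le2\|f_1-f_2\|_1/Z_1$, valid for nonnegative $f_i$ with integrals $Z_i$. With $\Delta=\hat\rho^2-\rho^2$ it gives

$$\|p_\rho-p_{\hat\rho}\|_1\le2C_2\int|f(u)-f(u+\Delta)|\,du\le4C_2|\Delta|\sup f=O\!\left(\frac{|\Delta|}{\tau^2\sqrt m}\right).$$

The second step uses the unimodality of $f$.

*Conclusion.* By (8), we can couple $I$, with probability $1-o(1)$, to a draw from $p_{\|\mathbf v\|}$ that is independent of $V$ given $\mathbf v$. For that draw, aborting means $U<\|P_V\mathbf v\|^2$, which has probability $o(1)$ by (8). On this event, complete the draw to a uniformly chosen pair with the same invariants. The resulting pair is invariant and has $I\sim p_{\|\mathbf v\|}$, so it is an exact partial observation. ∎

*Applying Lemma 3.* In either model of Section III, take

$$\mathbf v=\mathbf z+\mathbf G\mathbf s=\mathbf x-\mathbf e,\qquad V=\text{column space of }\mathbf G,\qquad\hat\rho^2=\|\mathbf z\|^2+K'\gamma^2.$$

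Then $P_{V^\perp}\mathbf v=P_{V^\perp}\mathbf z$ is computable.

In the continuous model, $\mathbf e$ is independent of $(\mathbf G,\mathbf z)$. So, given $(\mathbf x,\mathbf v)$, the matrix $[\mathbf G,\mathbf z]$ equals $\mathbf v\boldsymbol\mu^T$ plus a matrix with independent, identically distributed, centered Gaussian rows. Here $\boldsymbol\mu$ is a fixed vector. This law does not depend on $\mathbf x$, and it is invariant under left multiplication by orthogonal maps that fix $\mathbf v$. The discrete model has the same conditional law by definition.

To check (8), condition on $(\mathbf G,\mathbf e)$. The entries of $\mathbf z$ are then independent Gaussians in the continuous model. In the discrete model they are, up to $o(1)$, independent lifts, and these have the same first four moments up to negligible errors. The inequalities of Markov and Chebyshev give

$$\begin{aligned}\|\mathbf z\|^2&=K'\tau_1^2+O_P(\tau^2\sqrt K),&\langle\mathbf z,\mathbf G\mathbf s\rangle&=O_P(\tau\Lambda\sqrt K),\\ \|\mathbf G\mathbf s\|^2&=K'\gamma^2+O_P(\Lambda^2\sqrt K),&\|P_V\mathbf z\|^2&=O_P(\ell\tau^2),\end{aligned}$$

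uniformly in $\mathbf s$. Since $\|P_V\mathbf v\|\le\|P_V\mathbf z\|+\|\mathbf G\mathbf s\|$, these bounds imply (8). Here we use $K\Lambda^2=o(m\tau^2)$ and $\ell=o(m)$, which follow from (5).

*Producing the channel output.* Let $(\mathcal S,\mathbf w)$ be a partial observation of $\mathbf v$. Draw an independent signature matrix $\mathbf A_0$. By Lemma 4, with probability $1-o(1)$ the span $\mathcal S_0$ of its $m$ weakest right singular vectors satisfies $\|\mathbf A_0P_{\mathcal S_0}\|\le\sigma/\tau$.

Choose $\mathbf O$ uniformly among the orthogonal maps with $\mathbf O\mathcal S_0=\mathcal S$, and set $\mathbf A'=\mathbf A_0\mathbf O^T$. Because $\mathcal S$ is uniform and independent of $(\mathbf x,\mathbf v)$, the map $\mathbf O$ is Haar distributed and independent of $(\mathbf A_0,\mathbf x,\mathbf v)$. Hence $\mathbf A'$ is a Gaussian signature matrix independent of $(\mathbf x,\mathbf v)$.

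With $\mathbf n'$ standard Gaussian, output $\mathbf A'$ and

$$\mathbf y=\mathbf A'\mathbf w+\big(\sigma^2\mathbf I-\tau^2\mathbf A'P_{\mathcal S}\mathbf A'^T\big)^{1/2}\mathbf n'.$$

The square root exists on the event above, and then $\mathbf y$ is distributed as $\mathbf A'\mathbf v+\sigma\mathbf n$. Replacing $\mathbf v$ by $\mathbf x$ changes the law by at most $\mathrm E\|\mathbf A'\mathbf e\|/\sigma=O(\sqrt K\beta/\sigma)=o(1)$.

Thus, given $\|\mathbf s\|$, we map LWE samples to within $o(1)$ of the first law of Theorem 1. We map uniform samples to within $o(1)$ of the second law, whichever value is supplied for $\|\mathbf s\|$.

*The distinguisher.* Suppose a test has advantage at least $\eta>0$ for infinitely many $K$. Let $p_0$ be its acceptance probability under the second law. Apply (2). For each candidate $\|\mathbf s\|^2\in\{0,\dots,4\ell^2\}$, run the simulation and the test $K$ times on fresh samples. Declare "LWE" if some acceptance frequency differs from $p_0$ by more than $\eta/2$.

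By Hoeffding's inequality, this happens with probability $o(1)$ for uniform samples. For LWE samples it happens with probability $1-o(1)$, at the correct candidate. This contradicts LWE($\ell$). ∎

## APPENDIX B
## PROOFS OF THEOREMS 2 AND 3

In both proofs we build a test for Theorem 1. It adds further users to the given signal, including user 1, runs the demodulator, and checks the result against $d_1$. It follows that the performance changes by $o(1)$ when the $K'$ given symbols are made Gaussian. We then bound the performance in that case.

*Proof of Theorem 2:* Let $K'=K-1$. Put $\vartheta=\mathcal E_0/\tau^2\le1$ and $J=\mathcal E_0/\Lambda^2\to\infty$, and take $m=\lceil K\vartheta/\sqrt J\rceil$. Then $m\tau^2/(K\Lambda^2)\ge\sqrt J$ and $m=o(K\vartheta)$, so (5) holds.

If (a) fails, then $0\le K-N\le m$. This gives $1-1/\alpha=o(\vartheta)$, hence $\sigma/\tau\ge\vartheta/2$, and (b) holds. The triple is therefore admissible.

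The test adds user 1 with $d_1\sim D_\tau$, and accepts if $|\hat d_1-d_1|\le t\sqrt{\mathcal E}$. With Gaussian interferers, the posterior of $d_1$ given $(\mathbf A,\mathbf y)$ is proportional to $e^{-(j-\mu)^2/2\mathcal E}$ on $\mathbb Z$, for some $\mu$. Every interval of half-length $t\sqrt{\mathcal E}$ has posterior mass at most $1-2Q(t)+O(\mathcal E^{-1/2})$.

By Lemma 4,

$$\mathrm E[\mathbf a_1^T\boldsymbol\Sigma^{-1}\mathbf a_1]=\frac1N\,\mathrm E\operatorname{tr}\boldsymbol\Sigma^{-1}\to0.$$

Since $\tau\to\infty$, we get $\mathcal E\to\infty$ in probability, and (6) follows from Theorem 1. Letting $t\to0$ gives the claim on the error rate. Integrating the tail bound (6) and using Fatou's lemma gives the claim on the mean square error. ∎

*Proof of Theorem 3:* Put

$$\tau=(M\Lambda^2)^{1/3},\quad T=\lceil\tau\ln K\rceil,\quad\delta=T/M,\quad m=\lceil4\delta K\rceil,\quad K'=K-m.$$

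Since $M\ge\Lambda^2$ and $\Lambda\ge\ln^2K$, we have $\tau\le M$ and $\delta\to0$. Also $m\tau^2/(K\Lambda^2)\ge4\ln K$, so (5) holds.

In case 1, condition (a) holds for large $K$. In case 2, if (a) fails, then $|N-K'|\le m$ and

$$C_0\tau m/N=O(\Lambda^{4/3}M^{-1/3}\ln K)=o(\sigma),$$

so (b) holds. The triple is admissible in both cases.

Let $x$ have law $D_\tau$ conditioned on $|x|\le T$. Removing this conditioning costs $K^{-\omega(1)}$. Let $o$ be an independent offset, uniform on $\{T+1,\dots,M-T\}$. Then $o+x$ lies in $\{1,\dots,M\}$ and takes each value with probability at most $1/(M-2T)$. The uniform law is therefore a mixture of the law of $o+x$, with weight $1-2\delta$, and a remainder law.

The test marks each of the users $2,\dots,K$ independently with probability $1-2\delta$. With probability $1-o(1)$, at least $K'$ are marked. It assigns the columns of $\mathbf A'$ to the first $K'$ marked users, draws their offsets $\mathbf o$, and adds $\mathbf A'\mathbf o$ to the given signal. It generates all other users itself, from their conditional laws, and accepts if $\hat d_1=d_1$. When the given symbols have law $D_\tau$, the demodulator sees the $M$-PAM channel up to $o(1)$.

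When they are Gaussian, reveal the marks, the offsets and all generated symbols except $d_1$. What remains is one $M$-PAM symbol in Gaussian noise, at signal-to-noise ratio

$$\Gamma=\mathbf a_1^T(\sigma^2\mathbf I+\tau^2\mathbf A'\mathbf A'^T)^{-1}\mathbf a_1.$$

The best decision is correct with probability

$$1-2(1-1/M)\,Q(\sqrt\Gamma/2)\le1/M+\sqrt{\Gamma/2\pi}.$$

Lemma 4 gives $\mathrm E\,\Gamma\to0$, and Theorem 1 completes the proof. ∎

## APPENDIX C
## PROOF OF THEOREM 4

Take a prime $q\in[K^{3\kappa+3},2K^{3\kappa+3}]$. For each distinct channel matrix, draw $\mathbf C$ uniformly from $\mathbb Z_q^{N\times\ell}$ and $\mathbf S$ uniformly from $\mathbb Z_q^{\ell\times K}$. Draw $\mathbf E$ with independent $\mathcal N(0,\ell/q^2)$ entries. Form

$$\mathbf C\mathbf S/q+\mathbf E\bmod1.$$

Each column is the label vector of $N$ LWE samples with its own secret. Replacing the at most $KL$ columns one at a time shows that these matrices are indistinguishable from uniform ones.

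Let $\mathbf H$ be the entrywise lift with width $\ln K$, and put $\mathbf A=\mathbf H/(\sqrt N\ln K)$. By (3), a uniform matrix gives a Gaussian $\mathbf A$, up to a negligible distance. Running the encoder, the channel and the decoder, and checking the event of the theorem, is an efficient test. It therefore suffices to bound the probability of this event for the structured matrices.

For these matrices and every integer vector $\mathbf d$,

$$\boldsymbol\mu:=\mathbf H\mathbf d-\mathbf E\mathbf d\ \in\ \mathbb Z^N+\mathbf C\,(\mathbf S\mathbf d\bmod q)/q.$$

So $\boldsymbol\mu$ lies in a union of at most $q^\ell$ cosets of $\mathbb Z^N$, and this union is determined by $\mathbf C$.

Over the $L$ channel uses,

$$\mathrm E\sum_i\|\mathbf E_i\mathbf d_i\|\le K^{2\kappa+2}/q=o(\min\{\sigma,1\}).$$

At a cost of $o(1)$ we may thus assume that $\|\mathbf E_i\mathbf d_i\|\le1$ for all $i$. At the same cost, we may replace the channel outputs by $\boldsymbol\mu_i/(\sqrt N\ln K)+\sigma\mathbf n_i$.

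If $\|\mathbf A_i\mathbf d_i\|\le\rho$, then $\|\boldsymbol\mu_i\|\le\sqrt N(\rho\ln K+1)$. By comparing volumes, a coset of $\mathbb Z^N$ has at most

$$\big(\sqrt{2\pi e}\,(\rho\ln K+3/2)\big)^N\le(5\rho\ln K)^N$$

points in this ball. Also $q^\ell=e^{O(\Lambda)}=e^{o(N)}$. For large $K$, the sequence $(\boldsymbol\mu_i)$ therefore takes at most $(6\rho\ln K)^{NL}$ relevant values.

Fix all matrices and the encoder's coins. The law of the decoder's output now depends on the message only through $(\boldsymbol\mu_i)$. Each output is within Hamming distance $pB$ of at most $2^{Bh_2(p)}$ messages. By (7), the event has probability at most

$$(6\rho\ln K)^{NL}\,2^{-B(1-h_2(p))}+o(1)\le(3/4)^{NL}+o(1)\to0.\qquad∎$$

## APPENDIX D
## RANDOM SIGNAL WAVEFORMS

We use the following result of Szarek [19]. There are absolute constants $c_1,c_2,c_3>0$ such that, for $j\le n/2$, an $n\times n$ matrix with independent $\mathcal N(0,1/n)$ entries has at least $j$ singular values not exceeding $c_1j/n$, with probability at least $1-c_2e^{-c_3j^2}$.

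*Lemma 4:* Let $C_0=2c_1$, and let $(K',m,\tau)$ be admissible. With probability $1-o(1)$, the matrix $\mathbf A'^T\mathbf A'$ has at least $m$ eigenvalues not exceeding $\sigma^2/\tau^2$. Moreover, $\boldsymbol\Sigma=\sigma^2\mathbf I+\tau^2\mathbf A'\mathbf A'^T$ satisfies $\mathrm E\operatorname{tr}\boldsymbol\Sigma^{-1}=o(N)$.

*Proof:* In case (a), the null space has dimension at least $m$. In case (b), complete $\mathbf A'$ to a square Gaussian matrix of size $n=\max(N,K')$. With probability $1-o(1)$, that matrix has gain at most $2c_1m/N\le\sigma/\tau$ on a subspace of dimension $2m$. This subspace meets $\mathbb R^{K'}$ in dimension at least $m$, and deleting rows does not increase the gain. This proves the first claim.

For the second, delete $j<N$ rows of $\mathbf A'$, where $N-j\le K'-2$. Cauchy interlacing and the mean of the inverse Wishart law give

$$\mathrm E\operatorname{tr}\boldsymbol\Sigma^{-1}\le\frac j{\sigma^2}+\frac{N^2}{\tau^2(K'-N+j-1)}. \tag{9}$$

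Take $j=0$ in case (a) and $j=2m$ in case (b). In both cases the bound is $O(NK/(m\tau^2))=o(N)$. ∎

For $N=K$ we have $\mathrm E[\mathcal E]=\frac{\sigma^2\tau^2}{K}\,\mathrm E\operatorname{tr}(\sigma^2\mathbf I+\tau^2\mathbf A\mathbf A^T)^{-1}$. If $\sigma\le\tau/2$, then (9) with $K'=K$ and $j=\lceil K\sigma/\tau\rceil+1$ gives $\mathrm E[\mathcal E]=O(\sigma\tau+\tau^2/K)$. This is the bound used for Table I.

*Proof of Lemma 1:* Put $\lambda=\alpha/(4\sigma^2)$. An integer error vector of squared norm $j=uK$ is preferred to the transmitted vector with probability at most

$$\mathrm E\exp\!\Big(-\frac{j\chi_N^2}{8N\sigma^2}\Big)=(1+\lambda u)^{-K/2\alpha}.$$

For $u\le1$ there are at most $\binom{2K+j}{j}\le(3e/u)^j$ such vectors. Let $\psi=4\alpha u\ln(3e/u)$. For large $K$, the hypothesis gives

$$e^\psi-1\le\psi e^\psi\le4\alpha u\ln(3eK)\,(3e)^{4\alpha}\le\lambda u.$$

These vectors therefore contribute at most $\sum_{j=1}^K(j/3eK)^j=o(1)$.

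For $1<u\le M^2$, a volume comparison bounds the number of vectors by $(39u)^{K/2}$. Each of these at most $KM^2$ values of $j$ contributes at most $(39^\alpha M^{2\alpha-2}/\lambda)^{N/2}\le2^{-K}$. ∎

*Unit-energy waveforms.* Theorem 3 also holds for signatures drawn from the unit sphere, provided that $\alpha$ is bounded and $M/\sigma=o(K^{1/4})$.

To see this, write $\mathbf a_k=r_k\hat{\mathbf a}_k$ with $\|\hat{\mathbf a}_k\|=1$. The norm $r_k$ is independent of $\hat{\mathbf a}_k$. Then

$$\mathbf y=\hat{\mathbf A}(\mathbf d+\boldsymbol\xi)+\sigma\mathbf n,\qquad\xi_k=(r_k-1)d_k.$$

Put $\nu=\sigma/\|\hat{\mathbf A}\|$. The noise splits into $\nu\hat{\mathbf A}\boldsymbol\zeta$, with $\boldsymbol\zeta$ standard Gaussian, and an independent Gaussian remainder. Given $(\hat{\mathbf A},\mathbf d)$, the $\chi^2$ divergence of $\boldsymbol\xi+\nu\boldsymbol\zeta$ from $\nu\boldsymbol\zeta$ is

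$$\prod_k\mathrm E\,e^{\xi_k\xi_k'/\nu^2}-1,$$

where $\boldsymbol\xi'$ is an independent copy of $\boldsymbol\xi$.

The variable $r_k-1$ has mean $O(1/N)$ and is sub-Gaussian with variance proxy $O(1/N)$. Since $\|\hat{\mathbf A}\|=O(1)$ with probability $1-o(1)$, we have $t=M^2/\nu^2=o(\sqrt K)$. Each factor is $1+O((t+t^2)/N^2)$, so the divergence is $o(1)$. A demodulator for unit-energy signatures thus performs equally well, up to $o(1)$, on (1) once the columns are normalized.
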